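\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corol}{Corollary}

\title{Minimal Feedback Vertex Sets in Tournaments:\\ Tight Bounds by Size, Stability and Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n$ and $k$, we determine up to an absolute constant factor how many minimal feedback vertex sets of size at most $k$ an $n$-vertex tournament can have. The answer is
$\min\{3^k,\ 3^{(4n-7k)/5}21^{(3k-n)/5},\ 21^{n/7}\}$,
and these sets can be listed in polynomial space and in time within a polynomial factor of this bound.

We also prove a stability theorem for the maximum number $M(n)$ of all minimal feedback vertex sets. It yields the exact recurrence $M(n)=21M(n-7)$ for all large $n$. Moreover, all but a bounded number of vertices of any extremal tournament lie in strong components isomorphic to the Paley tournament of order~7.
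\end{abstract}

\section{Introduction}
A feedback vertex set (FVS) of a tournament $T$ is a set of vertices meeting all directed cycles. It is minimal if no proper subset has this property, that is, if its complement induces a maximal transitive subtournament. Let $f(T)$ count the minimal FVSs of $T$, and let $M(n)$ be the largest value of $f$ on $n$-vertex tournaments. Define $M(n,k)$ in the same way, counting only minimal FVSs of size at most $k$.

\paragraph{Extremal Combinatorics.}
Moon~\cite{Moon} showed that $1.4757^n\le M(n)\le1.7170^n$ for large $n$. Gaspers and Mnich~\cite{GM} replaced the two bases by $21^{1/7}>1.5448$ and $1.6740$. Their construction is a sum of copies of the Paley tournament $ST_7$, and they conjectured that exactly these sums maximize $f(T)^{1/n}$. The upper bound was lowered to $1.6667^n$ by Fomin et al.~\cite{FGLS} and to $1.5949^n$ by Mnich and Teutrine~\cite{MT}, which is the best published bound we know of.

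We prove three results that are finer than the conjectured growth rate. The first covers every size bound $k$. With
\[
B(n,k)=\begin{cases}
3^k&\text{if } k\le n/3,\\
3^{(4n-7k)/5}\,21^{(3k-n)/5}&\text{if } n/3\le k\le 4n/7,\\
21^{n/7}&\text{if } k\ge 4n/7,
\end{cases}
\]
we show that
\[
B(n,k)/63\le M(n,k)\le B(n,k).
\]
For instance, at most $63^{n/10}<1.5134^n$ minimal FVSs contain at most half of the vertices, and this is exact when $10$ divides $n$.

The second result is a stability theorem. If at least $u$ vertices must be deleted from $T$ to leave a sum of copies of $ST_7$, then
\[
f(T)\le 21^{n/7}\exp(-u/3400).
\]
This contains the conjecture of Gaspers and Mnich.

The third result is exact in every residue class modulo~7:
\[
M(n)=21\,M(n-7)\qquad\text{for all } n\ge3\cdot10^8 .
\]
So $M(n)=c_{n\bmod7}\,21^{\lfloor n/7\rfloor}$ for large $n$, with rational constants $c_0=1,c_1,\dots,c_6$. We do not determine $c_1,\dots,c_6$; we give lower bounds and conjecture that they are sharp.

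The models for these results concern maximal independent sets in graphs. The bound of Moon and Moser~\cite{MM} was refined by size by Eppstein~\cite{Eppstein} and Byskov~\cite{Byskov}, and Kahn and Park~\cite{KP} proved a stability version.

Our proof keeps the outline of~\cite{GM,MT}. We sort transitive sets by their source, branch at vertices of small in-degree, and use convexity for the other vertices. To this we add a weighted induction over a class of digraphs in which vertices can be forced, and a discharging argument for minimum in-degree at least three. No computer search is used.

\paragraph{Enumeration.}
Gaspers and Mnich~\cite{GM} list all minimal FVSs of a tournament with polynomial delay and space. Pruning their algorithm lists those of size at most $k$ in time $B(n,k)\,n^{O(1)}$. In the worst case, this is optimal up to the polynomial factor for every $k$.

\paragraph{Organization of the paper.}
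Section~\ref{sec:pre} introduces layered digraphs, and Section~\ref{sec:lower} contains the constructions. The bound by size (Theorem~\ref{thm:size}) and stability (Theorem~\ref{thm:stab}) are proved together in Section~\ref{sec:upper}. Section~\ref{sec:period} derives the recurrence (Theorem~\ref{thm:period}), and Section~\ref{sec:enum} treats enumeration.

\section{Preliminaries}\label{sec:pre}
The \emph{sum} $S_1+\dots+S_r$ of tournaments is their disjoint union together with all arcs from $S_i$ to $S_j$ for $i<j$. Every tournament is the sum of its strong components, called its \emph{factors}, and $f$ is multiplicative over sums. The cyclic triangle $C_3$ has three minimal FVSs, all of size~1. The tournament $ST_7$ has vertex set $\mathbb Z_7$ and arcs $i\to j$ for $j-i\in\{1,2,4\}$. It has 21 minimal FVSs, all of size~4~\cite{GM}. It is the only 7-vertex tournament with no transitive subtournament of order~4~\cite{RP}.

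A \emph{layered digraph} $D$ has an ordered partition of its vertex set into \emph{layers}. Each layer induces a tournament, all arcs from earlier to later layers are present, and arcs from later to earlier layers are arbitrary. Empty layers are discarded. A tournament is a layered digraph with one layer. Two vertices forming a 2-cycle are \emph{partners}. A vertex set is acyclic if and only if it contains no two partners and no cyclic triangle within a layer; it then induces a transitive tournament. A \emph{solution} is a maximal acyclic vertex set, and $f(D)$ is the number of solutions.

We write $N(v)$ for the set of in-neighbors of $v$. The \emph{degree} of $v$ is always its in-degree $d(v)=|N(v)|$. Put $N[v]=N(v)\cup\{v\}$, $O(v)=V(D)\setminus N[v]$ and $D_v=D[O(v)]$. By maximality,
\begin{equation}\label{eq:hit}
\text{every solution meets $N[v]$, for every vertex $v$.}
\end{equation}
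Also, if a solution $W$ has source $s$, then $W\setminus\{s\}$ is a solution of $D_s$.

Solutions avoiding $v$ are solutions of $D-v$. For solutions containing $v$, define a layered digraph $D/v$ as follows. Delete $v$ and its partners, replace the layer $L$ of $v$ by $L\cap N(v)$ followed by $L\cap O(v)$, and add all missing arcs from the first part to the second. The new pairs of partners are the pairs of $L$ that formed a cyclic triangle with $v$. Hence $W\mapsto W\setminus\{v\}$ is a bijection from the solutions of $D$ containing $v$ to the solutions of $D/v$.

A \emph{reduct} of $D$ arises by one or more operations of these two kinds. Every added arc creates a 2-cycle, so a tournament induced in a reduct is also induced in $D$.

We use the following standard majorization inequality~\cite{MOA}. Let $(d_i)$ and $(d_i')$ be non-decreasing sequences of the same length, with every prefix sum of $(d_i)$ at least the corresponding one of $(d'_i)$. Then $\sum g(d_i)\le\sum g(d'_i)$ for every convex non-increasing $g$. Any $j$ vertices of a layered digraph have degree sum at least $\binom j2$. So for such a function $g\ge0$,
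\begin{equation}\label{eq:major}
\sum_{v}g(d(v))\le\sum_{i\ge0}g(i).
\end{equation}

\section{Lower Bounds on the Maximum Number of Minimal FVSs}\label{sec:lower}
\begin{lemma}\label{lem:lowk}
For all integers $n\ge k\ge0$ we have $M(n,k)\ge B(n,k)/63$.
\end{lemma}
\begin{proof}
A sum of $i$ copies of $C_3$, $j$ copies of $ST_7$ and $n-3i-7j$ single vertices has $3^i21^j$ minimal FVSs, each of size $i+4j$. In the three ranges of $k$, take $(i,j)$ equal to $(k,0)$, to $(\lfloor\frac{4n-7k}5\rfloor,\lfloor\frac{3k-n}5\rfloor)$ and to $(0,\lfloor\frac n7\rfloor)$, respectively.
\end{proof}

\begin{lemma}\label{lem:lown}
Let $(\ell_0,\dots,\ell_6)=(1,\frac{25}{21},\frac{43}{21},\frac{1366}{441},\frac{1849}{441},7,12)$. For $n\ge18$,
\[M(n)\ge\ell_{n\bmod7}\,21^{\lfloor n/7\rfloor}\ge0.73\cdot21^{n/7}.\]
\end{lemma}
\begin{proof}
Let $pq(S)$ arise from $\{p\}+S+\{q\}$ by reversing the arc $p\to q$. Then $f(pq(S))=2f(S)+1$~\cite{Moon}. Let $ST_6$ be $ST_7$ minus a vertex. As noted in~\cite{GM}, the tournaments $pq(C_3)$, $ST_6$, $pq(ST_6)$ and $pq(ST_7)$ have orders $5,6,8,9$ and $7,12,25,43$ solutions. The sum of two copies of the last one has order 18 and 1849 solutions.

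For order 17, take $\{a\}+ST_7+\{b\}+ST_7+\{c\}$ and reverse the three arcs among $a,b,c$. There are $3\cdot441$ solutions containing exactly one of these vertices. There are $21$, $21$ and $1$ solutions meeting them in $\{a,b\}$, $\{b,c\}$ and $\{a,b,c\}$. This makes 1366. Adding factors $ST_7$ to these examples proves the lemma.
\end{proof}

\section{Upper Bounds on the Maximum Number of Minimal FVSs}\label{sec:upper}
Give a solution $W$ of an $n$-vertex layered digraph $D$ the weight $y^{|W|}x^{n-|W|}$, and let $\rho(D)$ be the total weight of all solutions. We use two settings of $(x,y)$. In Setting~I, $21x^4y^3$ is slightly larger than~1. Setting~II is defined by $3xy^2=21x^4y^3=1$. We put $\lambda=y/x$ and fix the following constants.
\[
\begin{array}{c|cccccc}
&x&y&\eta=\max\{2xy,\,x+x^2y\}&\psi=3xy^2&\varphi&1/(x^2y)\\\hline
\text{I}&0.6475&0.6475&0.91896\ldots&0.81440\ldots&0.875&3.683\ldots\\
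\text{II}&0.57198\ldots&0.76339\ldots&0.87329\ldots&1&1&4.003\ldots
\end{array}
\]
Call a vertex set \emph{closed} if no arc enters it. Both upper bounds follow from one induction step.

\begin{lemma}\label{lem:step}
Let $D$ be a nonempty layered digraph with $\rho(D')\le R$ for all its reducts $D'$. Then $\rho(D)<R$, unless $D$ has a closed set that induces $ST_7$ or, in Setting~II only, $C_3$.
\end{lemma}

The proof takes most of this section. We divide all weights by $R$, so that $\rho\le1$ for every reduct of $D$. The solutions that contain $i$ prescribed vertices and avoid $j$ others then weigh at most $y^ix^j\rho(D')\le y^ix^j$, where $D'$ is the corresponding reduct and $i+j\ge1$. In particular, those with source $s$ weigh at most $w_{d(s)}\rho(D_s)$, where $w_d=x^dy$.

We begin with two lemmas on simple configurations. A vertex is \emph{free} if it is on no cyclic triangle within its layer. A free vertex belongs to a solution exactly when none of its partners does.

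\begin{lemma}\label{lem:free}
Let $E$ be $D$ or a reduct of $D$. If $E$ has $j\ge1$ free vertices, no two of them partners, then $\rho(E)\le\eta^j$. If each of them has at most one partner, then $\rho(E)\le(2xy)^j$.
\end{lemma}
\begin{proof}
Branch on one of these vertices. If it has no partner, it is in every solution, which gives a factor $y\le2xy$. If it has one partner, every solution contains exactly one of the two, which gives $2xy$. If it has more, we get $x+x^2y$. In each branch, each of the other $j-1$ vertices is either deleted, which gives a factor $x\le 2xy$, or stays free and gains no partner. Now use induction.
\end{proof}

Put $h_1=y$ and $h_2=y\eta$. In Setting~I put $h_3=\psi$, $h_4=0.882$ and $h_5=0.957$. All other $h_j$ equal~1. Let $\sigma_j=\lambda x^j+h_j$. For $j\ge2$ we have $xh_{j-1}\le h_j$ and $\sigma_j\le\sigma_3$. Here $\sigma_3<1.086$ in Setting~I and $\sigma_3<1.25$ in Setting~II.

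\begin{lemma}\label{lem:small}
Let $E$ be $D$ or a reduct of $D$.
\begin{itemize}
\item[(a)] If $E$ has a vertex of degree $0$, then $\rho(E)\le y$. If it also has one of degree $1$, then $\rho(E)\le y^2$.
\item[(b)] If $E$ has two vertices of degree $1$ that are not partners, then $\rho(E)\le\psi$.
\item[(c)] If $E$ has a vertex of degree $1$, then $\rho(E)\le\varphi$.
\item[(d)] If $E$ is a reduct whose first layer $J$ has size $j$, then the solutions meeting $J$ weigh at most $h_j$. For $j\ge3$, even $\rho(E)\le h_j$.
\end{itemize}
The inequalities in (b) and (c) are strict unless $E$ has a closed set inducing $C_3$.
\end{lemma}
\begin{proof}
We use induction on the order of $E$. In (a), the named vertices lie on no cycle and so belong to all solutions.

(b) Call the two vertices $u,u'$, with $N(u')=\{u\}$ and $N(u)=\{z\}$. Every solution contains exactly two vertices of the cycle $z\to u\to u'\to z$, which gives $3xy^2$. A solution containing $z$ and $u$ avoids $N(z)$. So the bound is strict unless $N(z)=\{u'\}$, in which case the three vertices form a closed $C_3$.

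(c) Let $N(u)=\{z\}$. If $u$ and $z$ are partners, Lemma~\ref{lem:free} gives $2xy<\varphi$. Otherwise, by (a) and (b), we may assume $j=d(z)\ge2$. Solutions avoiding $z$ contain $u$ and weigh at most $xy$. A solution containing $z$ contains $u$ exactly when it avoids $N(z)$. Those containing both vertices therefore weigh at most $x^jy^2$.

The members of $N(z)$ that survive in $(E-u)/z$, if any, form its first layer, and each deleted member gives a factor $x$. By (d) and $xh_{i-1}\le h_i$, the solutions containing $z$ but not $u$ weigh at most $xyh_j$. Altogether, $\rho(E)\le xy(1+\sigma_j)<\varphi$.

(d) The case $j=1$ is clear. Let $J=\{u,u'\}$; both vertices are free. If one has no partner, then $\rho(E)\le y\eta$. Otherwise, separate the solutions containing $u$ from those containing $u'$ but not $u$. This gives $xy\eta+x^2y^2$ if $u$ has exactly one partner, and $x^2y\eta+x^2y$ if it has more. Both values are below $y\eta$. It remains to treat $j=3,4,5$ in Setting~I.

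Let $j=3$. If $J$ is transitive, Lemma~\ref{lem:free} gives $\eta^3<\psi$. If $J$ is cyclic and its vertices have no partners, use (b). Otherwise branch on a vertex $u\in J$ with the most partners. The other two vertices of $J$ are free in $E-u$, and they are free partners in $E/u$. If $u$ has at least two partners, we get $x\eta^2+x^3\eta<\psi$. Suppose that $u$ has one partner. Then $\rho(E/u)\le2x^2$: either Lemma~\ref{lem:free} gives this directly, or both remaining vertices have two partners in $E/u$, and branching on one gives $x^3+2x^3\le2x^2$. Hence $\rho(E)\le x(2x^2)^2+2x^4<\psi$.

Let $j\in\{4,5\}$, and suppose that some $u\in J$ has a partner. In $E/u$, the set $J\setminus\{u\}$ is one layer or splits into two, and layers of size at most two consist of free vertices. Branching on $u$ gives $xh_3+x^2\eta^2<h_4$ for $j=4$, and $xh_4+x^2\eta<h_5$ for $j=5$.

Finally suppose that $J$ is closed. For $j=4$, (a) or (b) applies. For $j=5$, (a) or (c) applies unless $J$ is regular. In that case all sources lie in $J$, and (a) gives $\rho(E)\le5w_2x^2<h_5$.
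\end{proof}

We now prove Lemma~\ref{lem:step}. Let $\delta$ be the minimum degree of $D$.

\medskip\noindent\textbf{Case 1: $\delta\le1$, or some vertex has at least two partners.}
For $\delta\le1$ use Lemma~\ref{lem:small}. Branching on a vertex with at least two partners gives $\rho(D)\le x+x^2y<1$.

From now on every vertex has at most one partner. The first layer then induces a tournament of minimum degree at least $\delta-1$, so it has at least $2\delta-1$ vertices. Consequently, it contains all vertices of degree at most $2\delta-2$.

\medskip\noindent\textbf{Case 2: $\delta=2$.}
Either some vertex $v$ of degree 2 has no in-neighbor of degree~2, or the vertices of degree~2 contain a cyclic triangle $K$. In the second situation write $K=\{a_1,a_2,a_3\}$ and $N(a_i)=\{a_{i-1},z_i\}$, with indices modulo~3.

\medskip\noindent\textbf{Case 2.1: $v$, or a vertex of $K$, has a partner.}
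Call this vertex $v$ in both situations, and let $a$ be its other in-neighbor. A solution containing $v$ and $a$ avoids $N(a)$ and the partner of $v$, which is not in $N(a)$. So
\[\rho(D)\le x\rho(D-v)+x^2y(1+\lambda x^{d(a)}).\]
In the first situation $d(a)\ge3$. In the second, $d(a)=2$ and $\rho(D-v)\le\varphi$. Both give $\rho(D)<0.993$ in either setting.

\medskip\noindent\textbf{Case 2.2: no vertex of $K$ has a partner, and $z_1,z_2,z_3$ are distinct.}
By Lemma~\ref{lem:small}(c), the solutions with source in $K$ weigh at most $3x^2y\varphi$. By~\eqref{eq:hit}, a solution with source $z_i$ contains $z_{i-1}$. It also contains $a_i$, which has degree 0 in $D_{z_i}$. These solutions thus weigh at most $x^{d(z_i)}y^3$, and they exist only if $z_i\to z_{i-1}$. All other solutions avoid $K$ and contain $z_1,z_2,z_3$, so they weigh at most $x^3y^3$.

One of these last four classes is empty, because no solution contains a cycle on $z_1,z_2,z_3$. If all $d(z_i)\ge3$, we obtain
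\[\rho(D)\le3x^2y\varphi+3x^3y^3<0.9991.\]
Each $z_i$ has two in-neighbors in $K$, so at most one has degree~2. If $z_i$ does, then $z_i$ and $a_i$ have degrees 0 and 1 in $D_{a_{i-1}}$. This lowers the bound by $x^2y(\varphi-y^2)$, which exceeds the increase $x^2y^3(1-x)$ for the source $z_i$.

\medskip
The two remaining subcases use the following estimate. Let $v$ have no partner, and let $N(v)=\{a,b\}$ with $a\to b$. Put $E_a=N(a)$ and $E_b=N(b)\setminus\{a\}$, and write
\[\alpha=|E_a|,\qquad\beta=|E_b|,\qquad i=|E_a\setminus E_b|,\qquad j=|E_b\setminus E_a|.\]
Let $\gamma_0=0$, $\gamma_1=y$ and $\gamma_t=1$ for $t\ge2$. Let $h'_1=y$, $h'_2=\eta$, $h'_3=\max\{\eta,\psi\}$ and $h'_t=1$ for $t\ge4$.

\begin{claim}\label{cl:two}
We have $\rho(D)\le x^2y\Lambda$ with $\Lambda=\rho(D_v)+Q+H$, where
\[Q=\lambda x^\alpha\gamma_j+\lambda x^\beta\gamma_i+\lambda^2x^{\beta+i}\]
and $H$ is any one of
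\[H_1=1/(xy),\qquad H_2=h_\alpha+h_\beta+\lambda x^ih'_\beta,\qquad H_3=h_\alpha/x+h_\beta\quad(\text{for }\alpha\ge3).\]
\end{claim}
\begin{proof}
Let $W$ be a solution and $X=W\cap\{a,b\}$. If $X=\emptyset$, then $v$ is the source of $W$, which gives the term $\rho(D_v)$. Otherwise $v\in W$ exactly when $W$ avoids $E_s$ for all $s\in X$.

The three terms of $Q$ count the solutions with $v\in W$ and $X=\{a\},\{b\},\{a,b\}$. For $X=\{a\}$, the set $W$ must meet $E_b\setminus E_a$, or else $b$ could be inserted between $a$ and $v$. This gives the factor $\gamma_j$. For $X=\{b\}$, it must meet $E_a\setminus E_b$ by~\eqref{eq:hit}, which gives $\gamma_i$.

The solutions avoiding $v$ weigh at most $x$, which gives $H_1$. For $H_2$, split them according to $X$. The terms $h_\alpha$ and $h_\beta$ arise as in the proof of Lemma~\ref{lem:small}(c). For $X=\{a,b\}$, the set $W$ avoids $E_a\setminus E_b$ and meets $E_b$. After forcing $a$ and $b$, the surviving vertices of $E_b$ form the first one or two layers. Lemmas~\ref{lem:free} and~\ref{lem:small}(d) then give the factor $h'_\beta$. For $H_3$, bound all solutions containing $a$ but not $v$ by $xyh_\alpha$.
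\end{proof}

So it suffices to show $\Lambda\le3.68$ in Setting~I and $\Lambda\le4.003$ in Setting~II.

\medskip\noindent\textbf{Case 2.3: no vertex of $K$ has a partner, and two of the $z_i$ coincide.}
We may assume $z_1=z_2$. Apply Claim~\ref{cl:two} with $H_2$ and $(v,a,b)=(a_2,z_1,a_1)$. Then $E_b=\{a_3\}$, $\alpha\ge2$, $i\ge1$ and $j\le1$.

The vertex $a_3$ has degree at most 1 in $D_v$. If this degree is 0, then $\rho(D_v)\le y$. If it is 1, then $\rho(D_v)\le\varphi$, and the term $h_\beta=y$ improves to $xy$, since solutions containing $b$ and $a_3$ avoid the in-neighbor of $a_3$ in $D_v$. Either way, these two terms add up to at most $2y$.

If $i=1$, then $(\alpha,j)=(2,0)$ and $\Lambda\le2y+3y^2+y\eta$. If $i=2$, then $(\alpha,j)$ is $(2,1)$ or $(3,0)$; as $xy^2+y\eta\le1$, we get $\Lambda\le3y+2xy^2+1$. If $i\ge3$, then $\Lambda\le3y+3x^2y^2+1$. All three values are below $3.49$ in Setting~I and below $3.96$ in Setting~II.

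\medskip\noindent\textbf{Case 2.4: $v$ has no partner and no in-neighbor of degree 2.}
Here $\alpha\ge3$ and $\beta\ge2$.

Consider Setting~I. If $i\ge2$, then $H_2$ gives
\[\Lambda\le1+\sigma_\alpha+\sigma_\beta+x^2(x^\beta+h'_\beta),\]
which is below $3.662$ for $\beta=2$ and below $3.672$ for $\beta\ge3$.

Now let $i\le1$, so that $\beta\ge\alpha-1$. The last two terms of $Q$ add up to at most $2x^{\beta+1}$. The first is at most $0$, $x^{\alpha+1}$ or $x^\alpha$ according as $\beta<\alpha$, $\beta=\alpha$ or $\beta>\alpha$. For $\alpha\ge5$ this gives $Q\le2x^5$, and $H_1$ yields $\Lambda<3.62$. For $\alpha\in\{3,4\}$, note that $2x^{\beta+1}+h_\beta$ is at most $1.166$ for $\beta\in\{2,3\}$ and at most $1.11$ for $\beta\ge4$. Thus $Q+h_\beta\le x^\alpha+1.11$, and $H_3$ yields $\Lambda\le2.11+x^\alpha+h_\alpha/x<3.65$.

Consider Setting~II. By $H_1$, it is enough that $Q\le0.71$. Using $\beta+i=\alpha+j$, we find
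\[
Q\le\begin{cases}
\lambda x^2y+\lambda^2x^3=2/3&\text{if } j=0,\ i\le1,\\
\lambda x^2+\lambda^2x^4<0.63&\text{if } j=0,\ i\ge2,\\
2\lambda x^3+\lambda^2x^4<0.70&\text{if } j\ge1,\ \beta\ge3,\\
\lambda x^4+\lambda x^2+\lambda^2x^5<0.69&\text{if } j\ge1,\ \alpha\ge4.
\end{cases}
\]
This leaves $\alpha=3$, $\beta=2$, $i\ge2$, where $H_2$ gives $\Lambda\le1+\sigma_3+\sigma_2+\lambda x^2(\lambda x^2+\eta)<3.93$.

\medskip\noindent\textbf{Case 3: $\delta\ge3$.}
Let $m$ be the number of vertices of degree~3. Counting arcs shows $m\le7$. If $m=7$, these vertices form a closed set, which induces a regular tournament and contains the source of every solution. Unless this tournament is $ST_7$, one of its out-neighborhoods is transitive. Then Lemma~\ref{lem:small}(a),(b) gives $\rho(D)\le w_3(6\psi+y)<1$.

Let $m\le6$. The sorted degree sequence has prefix sums at least those of $3,3,3,3,3,3,4,6,8,9,10,\dots$. In Setting~II, majorization finishes the proof:
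\[\rho(D)\le6w_3+w_4+w_6+w_8/(1-x)<0.987.\]
\emph{For the rest of Case 3 we work in Setting~I.} Rounded to six places, the values $w_d=x^{d+1}$ are
\[
\begin{array}{c|cccccccc}
d&3&4&5&6&7&8&9&10\\\hline
w_d&.175776&.113815&.073695&.047718&.030897&.020006&.012954&.008388
\end{array}
\]

Let $A$ be the set of vertices of degree at most 4, and put $p=|A|$. The set $A$ lies in the first layer, so the number of arcs entering it is
\[e=4p-m-\tbinom p2.\]
In particular, $p\le9$. For $u\in A$, let $\varepsilon(u)=|N(u)\setminus A|$, and call $u$ \emph{inner} if $\varepsilon(u)=0$. For any vertex $s$, put $o(s)=|A\cap O(s)|$. Let $\pi(s)=r(s)w_{d(s)}$ be the weight of the solutions with source $s$; this defines $r(s)\le\rho(D_s)$.

We record small degrees in $D_s$ by points. A vertex $u\in A\cap O(s)$ gives two points to $s$ if it has degree 0 in $D_s$, and one point if it has degree~1 there. Let $c(s)$ be the number of points that $s$ receives. By Lemma~\ref{lem:small}, the possibilities are
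\begin{equation}\label{eq:types}
\begin{array}{l|cccccc}
\text{degrees of the givers in }D_s&\text{none}&1&0&1,1&0,1&1,1,1\\\hline
c(s)&0&1&2&2&3&3\\
r(s)\text{ is at most}&1&\varphi&x&\psi&x^2&\psi\\
o(s)\text{ is at least}&0&1&1&2&2&3
\end{array}
\end{equation}
For $u\in A$ we have
\[\sum_{s\in N(u)}\bigl(2-|N(u)\cap O(s)|\bigr)\ge2d(u)-\tbinom{d(u)}2.\]
So $u$ gives at least three points if $d(u)=3$ and at least two if $d(u)=4$, except that up to two are lost if $u$ has a partner. Suppose that $e'$ vertices of $A$ have a partner; then $e=e'+\sum_{z\notin A}o(z)$. For any $\nu\ge0$ and $\tau\ge2\nu$ it follows that
\begin{equation}\label{eq:main}
\rho(D)\le P+2\nu e'+\sum_{z\notin A}\bigl(\pi(z)+\nu c(z)\bigr)\le P+\tau e+\sum_{z\notin A}\xi(z),
\end{equation}
where
\[P=\sum_{s\in A}\bigl(\pi(s)+\nu c(s)\bigr)-\nu(2p+m),\qquad\xi(z)=\pi(z)+\nu c(z)-\tau o(z).\]

We first bound $P$. In the last column of~\eqref{eq:types}, the givers form a cyclic triangle $K(s)$ that is closed in $D_s$. Call $s\in A$ \emph{special} if this happens with $o(s)=3$, and let $g$ be the number of special vertices. If it happens with $o(s)>3$, a fourth vertex of $A\cap O(s)$ has in-neighborhood $K(s)\cup\{s\}$, and so $r(s)\le x\psi$.

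Let $\nu\le0.03$, $s\in A$ and $w=w_{d(s)}$. Then $\pi(s)+\nu c(s)$ is at most $\max\{w,\psi w+3\nu\}$, and at most $\max\{w,\psi w+2\nu\}$ if $s$ is not special. Hence
\begin{equation}\label{eq:P}
P\le\begin{cases}
0.15478\,m+0.09982\,(p-m)&\text{for }\nu=0.007,\\
0.14398\,m+0.09270\,(p-m)+\nu g&\text{for }\nu=0.0106,\\
0.14316\,m+0.10370\,(p-m)&\text{for }\nu=0.011,\\
0.12778\,m+0.09270\,(p-m)+\nu g&\text{for }\nu=0.016.
\end{cases}
\end{equation}
For sources outside $A$, maximality gives more than~\eqref{eq:types}.

\begin{claim}\label{cl:caps}
Let $z\notin A$.
\begin{itemize}
\item[(i)] If there is an inner vertex, then $r(z)=0$ when $o(z)=0$, and $r(z)\le x$ when $o(z)=1$.
\item[(ii)] If $e\le2p-2$ and $o(z)=0$, then $r(z)\le x$. For $e=2p-1$, at most one vertex $z$ violates this.
\item[(iii)] Suppose that $A\cap O(z)=\{t\}$ and that $t$ has an in-neighbor $u\in A$ with $\varepsilon(u)\le1$. Then $r(z)\le x$. Moreover, $r(z)\le x^2$ if $c(z)=2$, and $r(z)=0$ if $u$ is inner.
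\item[(iv)] If $e\le3$ and $o(z)=2$, then $r(z)\le x$.
\end{itemize}
\end{claim}
\begin{proof}
Let $W$ have source $z$, so that $W\cap A\subseteq O(z)$. Every further vertex known to lie in $W$ gives a factor $x$. Part (i) is~\eqref{eq:hit} for an inner vertex.

For (ii), assume that there is no inner vertex. At least $2p-e$ vertices $u$ have $\varepsilon(u)=1$, and $W$ contains the outside in-neighbor of each. This in-neighbor differs from $z$ unless $z$ is the partner of $u$. As every vertex has at most one partner, (ii) follows.

In (iii), $W$ avoids $N[u]\cap A$, so it contains an outside in-neighbor of $u$. This is not $z$, because $z$ lies in the first layer and $u\notin O(z)$. If $c(z)=2$, then $t$ has degree 0 in $D_z$ and also lies in $W$.

In (iv), let $A\cap O(z)=\{t,t'\}$ with $t\to t'$. The vertex $t$ has at least $3-\varepsilon(t)$ in-neighbors in $A$. They receive at most $2-\varepsilon(t)$ of the entering arcs, so one of them is inner. Applying~\eqref{eq:hit} to it shows that $t'\in W$.
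\end{proof}

\noindent\textbf{Case 3.1: $p\ge7$ and $e\le3$.}
Take $\nu=0.011$ and $\tau=0.035$. As $m\le6$, \eqref{eq:P} gives $P+\tau e<0.998$, and even $P+\tau e<0.989$ if $e=3$.

Suppose first that three arcs enter the same vertex of $A$. The other vertices of $A$ are inner and give all their points within $A$. By (i) and majorization, the solutions with source outside $A$ weigh at most $x(w_6+w_7+w_8)<0.064$. Thus $\rho(D)\le P+3\nu+0.064<P+\tau e$.

Otherwise, each $t\in A$ has at least $3-\varepsilon(t)\ge1$ in-neighbors in $A$, which receive at most $e-\varepsilon(t)$ entering arcs. So (iii) applies whenever $o(z)=1$, with an inner vertex $u$ if $e\le2$. We have
\[\psi w_5+3\nu<3\tau,\qquad xw_5+2\nu<2\tau,\qquad\max\{xw_7+\nu,\ x^2w_7+2\nu\}<\tau.\]
By (i), (iii), (iv) and~\eqref{eq:types}, it follows that $\xi(z)\le0$ unless $e=3$, $o(z)=1$ and $d(z)=6$. Such a vertex has degree 0 in $D-A$, so there is at most one, and it has $\xi(z)<0.0071$. Now~\eqref{eq:main} gives $\rho(D)<1$.

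\medskip\noindent\textbf{Case 3.2: $p\le6$ and $g\ge2$.}
Let $s\to s'$ be special, so that $s'\in K(s)$. The triangle $K(s')$ avoids $s$, $s'$ and the in-neighbor of $s'$ in $K(s)$. Hence $p=6$ and $A=\{s\}\cup K(s)\cup K(s')$. Since $K(s')$ is closed in $D_{s'}$ and $K(s)$ is closed in $D_s$, every outside in-neighbor of $A$ lies in $N(s)$. There are thus at most $d(s)-2\le2$ of them, and only one if $m=6$.

Use the first inequality of~\eqref{eq:main} with $\nu=0.011$. An outside in-neighbor $z$ with $o(z)\ge1$ contributes at most $0.0931$, and at most $0.0821$ if $o(z)\le2$. A partner contributes $2\nu$ through $e'$. The solutions whose source $z\notin A$ has $o(z)=0$ avoid $A$. As $e=9-m$, there are none if $m\ge4$. In any case they weigh at most $x^7<0.0478$, because some $u\in A$ has $\varepsilon(u)\le1$. For $m=6$, $m=5$, $m=4$ and $m\le3$, respectively, $\rho(D)$ is at most
\[0.8590+0.0931,\quad0.8195+0.0931+0.0821,\quad0.7801+0.1862,\quad0.7406+0.1862+0.0478.\]
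All four values are below $0.995$.

\medskip\noindent\textbf{Case 3.3: all remaining possibilities.}
Now $g\le1$ if $p\le6$, and $g=0$ if $p\le3$. For $z\notin A$, the number $d(z)+o(z)-p$ is the degree of $z$ in $D-A$. Suppose that $G\ge0$ is convex and non-increasing on the integers $i\ge p$, and that
\begin{equation}\label{eq:G}
\xi(z)\le G(d(z)+o(z))\qquad\text{for all }z\notin A.
\end{equation}
Then~\eqref{eq:main} and~\eqref{eq:major} give
\begin{equation}\label{eq:final}
\rho(D)\le P+\tau e+\sum_{i\ge p}G(i).
\end{equation}
Table~\ref{tab} covers the remaining pairs $(p,m)$ and supplies $\nu$, $\tau$ and $G$ for each.

\begin{table}[ht]
\centering
\caption{Parameters for Case 3.3. In row 6, $G$ continues linearly for $i<4$.}\label{tab}
\smallskip
\begin{tabular}{clcccc}
\hline
row&range&Claim~\ref{cl:caps}&$\nu$&$\tau$&bound on $\rho(D)$\\\hline
1&$p=7$, $1\le m\le3$&(i)&.007&.025&.9989\\
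2&$p\le6$, $m\ge4$, some inner vertex&(i)&.016&.038&.9968\\
3&$p=5$, $m\ge4$, no inner vertex&(ii), (iii)&.016&.038&.9833\\
4&$p=m=4$, no inner vertex&(ii)&.016&.038&.9915\\
5&$4\le p\le6$, $m=3$&(ii)&.0106&.025&.9948\\
6&$p\le6$, $m\le2$; or $p=m=3$;&not used&.0106&.0225&.9967\\
&or $p\in\{7,8\}$, $m=0$\\\hline
\end{tabular}

\medskip
\begin{tabular}{ccccccccc}
\hline
row&$G(4)$&$G(5)$&$G(6)$&$G(7)$&$G(8)$&$G(9)$&$G(10)$&$G(i)$, $i\ge11$\\\hline
1&&&&.0241&.0091&.0020&0&0\\
2&.0756&.0587&.0418&.0249&.0141&.0070&.0024&0\\
3&&$xw_5$&$xw_6$&$xw_7$&$xw_8$&$xw_9$&$xw_{10}$&$xw_i$\\
4&.0709&.0567&.0425&.0283&.0141&$xw_9$&$xw_{10}$&$xw_i$\\
5&.0877&.0689&.0501&.0313&.0169&.0092&$xw_{10}$&$xw_i$\\
6&.0924&.0737&.0550&.0363&.0244&$w_9$&$w_{10}$&$w_i$\\\hline
\end{tabular}
\end{table}

We check that the listed parts of Claim~\ref{cl:caps} apply. An inner vertex exists whenever $e<p$, hence in row~1 and also when $p=6$, $m\ge4$. In row~3 we have $e\le6$, so all $\varepsilon(u)$ equal 1, except that one may equal~2. Every vertex of $A$ then has an in-neighbor as required in (iii). In rows 3--5 we have $e\le2p-2$, except for $(p,m)=(4,3)$, where $e=2p-1$. There one vertex may violate~\eqref{eq:G}, by at most $\max_{i\ge5}(w_i-G(i))<0.0048$. This amount is included in the bound of row~5.

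To verify~\eqref{eq:G}, write $d=d(z)\ge5$ and $o=o(z)$. By~\eqref{eq:types},
\[
\xi(z)+\tau o\le\begin{cases}
w_d&\text{if }o=0,\\
\max\{w_d,\ \varphi w_d+\nu,\ xw_d+2\nu\}&\text{if }o=1,\\
\max\{w_d,\ \psi w_d+2\nu,\ x^2w_d+3\nu\}&\text{if }o=2,\\
\max\{w_d,\ \psi w_d+3\nu\}&\text{if }o\ge3.
\end{cases}
\]
Part (i) replaces the first two lines by $0$ and $xw_d+2\nu$. Part (ii) replaces the first by $xw_d$. Part (iii) replaces the second by $\max\{xw_d+\nu,\ x^2w_d+2\nu\}$.

For $i=d+o\le10$, inequality~\eqref{eq:G} follows by inserting the listed values of $w_d$. For $i\ge11$ and $o\ge1$, the only bound on $\xi(z)$ that can be positive is $w_i+2\nu-\tau$, and this is at most $G(i)$. For $o=0$ and $i\ge11$, the inequality is immediate.

Evaluating~\eqref{eq:final} with~\eqref{eq:P} gives the bounds in the table. For fixed $p$, the bound in each row increases with $m$. The maxima in rows 1--6 occur at $(p,m)=(7,3)$, $(5,4)$, $(5,4)$, $(4,4)$, $(5,3)$ and $(3,3)$. All are below~1, which completes the proof of Lemma~\ref{lem:step}.\qed

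\medskip
Let $u(D)$ be the least number of vertices whose deletion from $D$ leaves a possibly empty sum of copies of $ST_7$.

\begin{theorem}\label{thm:stab}
Every layered digraph $D$ on $n$ vertices, and in particular every tournament, satisfies
\[f(D)\le21^{n/7}\exp(-u(D)/3400).\]
\end{theorem}
\begin{proof}
Use Setting~I and put $q(D)=(n-u(D))/7$. We show by induction that $\rho(D)\le(21x^7)^{q(D)}$; this holds for the empty digraph. A reduct $D'$ has $q(D')\le q(D)$, and $21x^7>1$. So Lemma~\ref{lem:step} proves the inequality unless $D$ has a closed set $S$ inducing $ST_7$. In that case $\rho(D)=21x^7\rho(D-S)$ and $q(D)\ge q(D-S)+1$, and it holds as well.

Therefore $f(D)=x^{-n}\rho(D)\le21^{n/7}(21^{1/7}x)^{-u(D)}$. Finally, $\ln(21^{1/7}x)>0.000295>1/3400$.
\end{proof}

\begin{theorem}\label{thm:size}
For all integers $n\ge k\ge0$ we have $B(n,k)/63\le M(n,k)\le B(n,k)$. For $n/3\le k\le4n/7$, a tournament attains $B(n,k)$ if and only if its factors are $(4n-7k)/5$ copies of $C_3$ and $(3k-n)/5$ copies of $ST_7$.
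\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:lowk}. The bound $3^k$ is the standard branching on a cyclic triangle, and $21^{n/7}$ follows from Theorem~\ref{thm:stab}.

For the middle range use Setting~II, where $\rho(C_3)=\rho(ST_7)=1$. By Lemma~\ref{lem:step} and induction, $\rho(D)\le1$ for all layered digraphs, with equality exactly for sums of copies of $C_3$ and $ST_7$. Since $x<y$, the complement of a minimal FVS of size at most $k$ has weight at least $x^ky^{n-k}$. The number of these sets is therefore at most
\[x^{-k}y^{k-n}=3^{(4n-7k)/5}\,21^{(3k-n)/5}.\]
Equality holds exactly when $\rho(T)=1$ and all minimal FVSs have size $k$. This determines the numbers of factors of both kinds.
\end{proof}

\section{Periodicity of the Maximum Number of Minimal FVSs}\label{sec:period}
We apply Theorem~\ref{thm:stab} to an extremal tournament $T$ and to each digraph $T/v$. The first application leaves boundedly many exceptional vertices. The second limits how they attach to the rest.

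\begin{theorem}\label{thm:period}
Let $n\ge3\cdot10^8$. Then $M(n)=21M(n-7)$, and every $n$-vertex tournament with $M(n)$ minimal FVSs has $ST_7$ as a factor.
\end{theorem}
\begin{proof}
Let $f(T)=M(n)$. By Lemma~\ref{lem:lown} and Theorem~\ref{thm:stab}, there is a set $U$ of at most $\lfloor3400\ln(1/0.73)\rfloor=1070$ vertices such that $T-U$ is a sum of copies of $ST_7$. Group consecutive copies into disjoint \emph{blocks} $ST_7+ST_7$, leaving at most one copy over. There are more than $2\cdot10^7$ blocks.

Fix $v\in U$. The digraph $T/v$ has $n-1$ vertices, and
\[f(T/v)\ge f(T)-f(T-v)\ge(0.73\cdot21^{1/7}-1)\,21^{(n-1)/7}>\tfrac18\,21^{(n-1)/7}.\]
By Theorem~\ref{thm:stab}, deleting at most $\lfloor3400\ln8\rfloor=7070$ vertices from $T/v$ destroys all its 2-cycles. So any family of cyclic triangles through $v$ that are disjoint apart from $v$ has at most 7070 members.

Say that $v$ \emph{splits} a block if the block contains both an in-neighbor and an out-neighbor of $v$. Two split blocks give a cyclic triangle through $v$: take an out-neighbor in the earlier block and an in-neighbor in the later one. Hence $v$ splits at most $14141$ blocks. As $1070\cdot14141<2\cdot10^7$, some block $C$ is split by no vertex of $U$, and therefore by no vertex outside $C$.

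Contract $C$ to a vertex $z$. Suppose that the resulting tournament has $g_1$ solutions containing $z$ and $g_0$ solutions avoiding it. Substituting a nonempty tournament $S$ for $z$ gives $g_1f(S)+g_0$ solutions. Taking $S=ST_7$ and $S=ST_7+ST_7$, we get
\[21(21g_1+g_0)\le21M(n-7)\le M(n)=441g_1+g_0,\]
where the middle inequality comes from adding a factor $ST_7$. Thus $g_0=0$ and equality holds throughout. So $z$ is on no cyclic triangle, and hence is a strong component on its own. Both copies of $ST_7$ in $C$ are therefore factors of $T$.
\end{proof}

Removing a factor $ST_7$ from an extremal tournament leaves an extremal tournament, so the theorem can be iterated.

\begin{corol}
There are rational numbers $c_0,\dots,c_6$ with $\ell_r\le c_r\le21^{r/7}$ such that $M(n)\le c_{n\bmod7}\,21^{\lfloor n/7\rfloor}$ for all $n$, with equality for $n\ge3\cdot10^8$. In every tournament attaining $M(n)$, fewer than $3\cdot10^8$ vertices lie outside factors isomorphic to $ST_7$.
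\end{corol}

We have not tried to optimize the threshold. We conjecture that the constructions of Lemma~\ref{lem:lown} are optimal, that is, $c_r=\ell_r$ for all $r$. Our results prove this only for $r=0$.

\section{Enumeration of Small Minimal FVSs in Polynomial Space}\label{sec:enum}
Let $T$ have vertices $v_1,\dots,v_n$, and put $T_j=T[\{v_1,\dots,v_j\}]$. Gaspers and Mnich~\cite[Section~6]{GM} construct a rooted tree whose nodes at level $j$ are the solutions of $T_j$, each occurring once. The parent of a node $W$ at level $j+1$ contains $W\setminus\{v_{j+1}\}$, and the children of a node can be computed in polynomial time.

It follows that $j-|W|$ never decreases along a path from the root. We traverse the tree depth-first and discard every node with $j-|W|>k$. This loses no minimal FVS of size at most $k$. At level $j$, at most $M(j,k)\le M(n,k)$ nodes survive. Theorem~\ref{thm:size} now gives the following.

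\begin{corol}
All minimal FVSs of size at most $k$ of an $n$-vertex tournament can be listed in time $B(n,k)\,n^{O(1)}$ and polynomial space. For all $n$ and $k$, some input has at least $B(n,k)/63$ such sets.
\end{corol}

\end{document}
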